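\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{rmq}{Remark}

\title{Odd cycles and dense free subgroups in full groups}
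\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Le Maître: the full group of an ergodic measure-preserving equivalence relation of cost less than $m$ has a dense free subgroup of rank $m$ whose action on almost every orbit is amenable and highly faithful.

The generators are written down directly. Density comes from an irrational rotation and a single involution. Both properties of the orbits come from finite actions on the balls of the free group, in which each generator has only odd cycles.

A small variation also proves the totipotent version of the theorem, due to Carderi, Gaboriau and Le Maître.
\end{abstract}

\tableofcontents

\section{Introduction}

When a countable group acts on a standard probability space $(X,\mu)$ and preserves the measure, its orbits form a \textit{measure-preserving equivalence relation}. Very different actions may have the same orbits, so one can fix an ergodic relation $\RR$ and ask which actions produce it.

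For the free group $\F_m$, the answer depends on the \textit{cost} of $\RR$, an invariant due to Levitt \cite{Lev95} and Gaboriau \cite{Gab00}. Gaboriau proved that free actions of $\F_m$ have cost $m$ and that all its other actions have smaller cost. Below this threshold there is much freedom. For instance, Bowen showed that every ergodic relation of cost less than $m$ is induced by an $\F_m$-action in which points are determined by their stabilizers \cite{Bow15}. We are concerned here with three further requirements on such an action.

\subsection{Density in the full group}

\begin{df}
The \textbf{full group} $[\RR]$ consists of the measure-preserving Borel bijections of $X$ whose graph lies in $\RR$, taken modulo null sets. Its topology is given by the bi-invariant metric $d_u(T,U)=\mu(\{x: Tx\neq Ux\})$.
\end{df}

Le Maître proved that if $\RR$ is ergodic and $\Cost(\RR)<m$, then $[\RR]$ has a dense subgroup with $m$ generators \cite{LM14}. Density has strong consequences: the action is highly transitive on almost every orbit \cite{EG16}, and it is totally non free \cite{LM18}.

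\subsection{Amenability and high faithfulness}

The other two requirements bear on individual orbits.

\begin{df}
Let a countable group $\Gamma$ act on a set $\Omega$. The action is \textbf{amenable} if there are nonempty finite sets $F_n\subseteq\Omega$ such that $\abs{\gamma F_n\bigtriangleup F_n}/\abs{F_n}\to0$ for each $\gamma\in\Gamma$. It is \textbf{highly faithful} if for each finite $F\subseteq\Gamma$ there is $\omega\in\Omega$ such that $\gamma\mapsto\gamma\omega$ is injective on $F$.
\end{df}

For $\F_m$, the first condition asks the Schreier graph to have finite subsets with small boundary, and the second asks it to contain arbitrarily large balls of the Cayley tree.

\subsection{Statement of the main result}

Our purpose is to give a simpler proof of the main theorem of \cite{LM18}.

\begin{thm}[Le Maître]\label{thm:main}
Let $\RR$ be an ergodic measure-preserving equivalence relation on $(X,\mu)$ and let $m$ be an integer with $\Cost(\RR)<m$. There is an injective homomorphism $\pi:\F_m\to[\RR]$ with dense image such that the action of $\F_m$ on almost every orbit is amenable and highly faithful.
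\end{thm}

We know of two earlier proofs. The original one builds topological generators for the full group of the odometer from an infinite product of roots of involutions, with estimates showing that they survive a perturbation. It obtains high faithfulness from an inductive construction for free products and from the residual $q$-finiteness of free groups. The second proof is due to Carderi, Gaboriau and Le Maître \cite{CGLM23}, who get the stronger property of \textit{totipotency}. They obtain density on a large subset $Y\subseteq X$ and put finite actions in its complement. To preserve density they use \textit{evanescent pairs} of topological generators, which they produce from the odometer and roots of involutions through a genericity theorem.

We keep from \cite{CGLM23} the idea of attaching finite actions to a large set $Y$, on which the first generator is used only to conjugate. The new point is that one involution can then replace the evanescent pair. Indeed, each generator of $\F_m$ cuts a ball of the Cayley tree into segments with an \textit{odd} number of vertices. Closing them up gives finite actions with odd cycles, and these disappear under suitable odd powers while an involution does not. Each ball is attached at one leaf, so it witnesses amenability as well as high faithfulness. No roots, perturbation estimates or Baire category arguments are needed.

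Two of our lemmas are known, and we prove them in full. Lemma \ref{lem:cycles}, like the use of odd powers to isolate an involution, comes from \cite{LM14}. Lemma \ref{lem:circle} is Marks's argument \cite{Mar16} for a theorem of Matui \cite{Mat13}. The only results used without proof are the four standard ones stated in Section \ref{sec:prelim}, versions of which also underlie both earlier proofs.

The paper is organized as follows. After the preliminaries, Section \ref{sec:balls} describes the finite actions and Section \ref{sec:topgen} contains the two lemmas which give density. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:toti}, which is not needed for that theorem, adapts the proof to the result of \cite{CGLM23}.

\section{Preliminaries}\label{sec:prelim}

The space $(X,\mu)$ is atomless, all sets and maps are Borel, and null sets are neglected. The \textbf{support} $\supp T$ of a transformation is the set of points that it moves. Transformations with disjoint supports commute.

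We write $[[\RR]]$ for the set of bijections between subsets of $X$ whose graph lies in $\RR$; they preserve $\mu$. A \textbf{graphing} is a countable family of such maps, and its \textbf{cost} is the sum of the measures of their domains. The cost of $\RR$ is the infimum of the costs of its generating graphings. We denote by $\RR_T$ the relation generated by a transformation $T$, and by $\RR_{\restriction A}$ the restriction of $\RR$ to a set $A$. The cost of $\RR_{\restriction A}$ is computed with $\mu$, without normalization.

In the next three statements, $\RR$ is an ergodic measure-preserving equivalence relation.

\begin{prop}[{see \cite[Lem. 7.10]{KM04}}]\label{prop:match}
If $\mu(A)=\mu(B)$, then some element of $[[\RR]]$ has domain $A$ and range $B$.
\end{prop}

\begin{thm}[{Dye \cite[Thm. 4 and 5]{Dye59}}]\label{thm:dye}
Let $Y\subseteq X$ be non-null and let $\alpha$ be irrational. One can identify $(Y,\mu/\mu(Y))$ with the circle $\R/\Z$ and its Lebesgue measure so that the map $T$, equal to $y\mapsto y+\alpha$ on $Y$ and to the identity elsewhere, belongs to $[\RR]$.
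\end{thm}

This combines the existence of an ergodic element in $[\RR_{\restriction Y}]$ with the orbit equivalence of any two ergodic transformations.

\begin{thm}[{Gaboriau \cite[Prop. II.6]{Gab00}, see also \cite[Thm. 21.1]{KM04}}]\label{thm:induction}
For every non-null $A\subseteq X$, we have $\Cost(\RR_{\restriction A})=\Cost(\RR)-1+\mu(A)$. In particular $\Cost(\RR)\geq1$.
\end{thm}

\begin{thm}[{Kittrell and Tsankov \cite[Thm. 4.7]{KT10}}]\label{thm:KT}
If a measure-preserving equivalence relation $\cS$ is generated by countably many subrelations $\cS_n$, then the groups $[\cS_n]$ generate a dense subgroup of $[\cS]$.
\end{thm}

The hypothesis on the cost enters only through the following lemma, whose argument is that of \cite[Sec. 3]{LM14}.

\begin{lem}\label{lem:cycles}
Let $\RR$ be ergodic and let $T\in[\RR]$ be ergodic on its support $Y$. Let $r\geq1$ and $D\subseteq Y$ satisfy $r\mu(D)>\Cost(\RR)-1$. Then there are $C_1,\dots,C_r\in[\RR]$ of odd order, supported in $D$, which together with $T$ generate $\RR_{\restriction Y}$.
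\end{lem}

\begin{proof}
Take an odd integer $p$ so large that $\delta:=\mu(D)/p$ satisfies
$$\Cost(\RR)-1+\delta<r(p-1)\delta,$$
and partition $D$ into sets $D_1,\dots,D_p$ of measure $\delta$. By Theorem \ref{thm:induction}, $\RR_{\restriction D_1}$ has a generating graphing $\Phi$ of cost less than $r(p-1)\delta$. After adding partial identity maps, we may assume that its cost is exactly $r(p-1)\delta$. Every $T$-orbit in $Y$ meets $D_1$, so $T$ and $\Phi$ generate $\RR_{\restriction Y}$.

By cutting domains, split $\Phi$ into graphings $\Phi_{i,j}$ of cost $\delta$, for $1\leq i\leq r$ and $1\leq j<p$. Moving the domain and range of a map by elements of $[[\RR_T]]$ does not change the relation that it generates together with $T$. So by Proposition \ref{prop:match}, applied to $\RR_T$ on $Y$, we may assume that the domains of the maps in $\Phi_{i,j}$ partition $D_j$ and that their ranges partition $D_{j+1}$. These maps then glue to a bijection $\varphi_{i,j}:D_j\to D_{j+1}$.

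Let $C_i$ be equal to $\varphi_{i,j}$ on $D_j$ for $j<p$, to $(\varphi_{i,p-1}\cdots\varphi_{i,1})\inv$ on $D_p$, and to the identity outside $D$. It has order $p$ and extends every $\varphi_{i,j}$, as required.
\end{proof}

\section{Finite actions with odd cycles}\label{sec:balls}

Let $m\geq 2$ and $r=m-1$. Fix a basis $S=\{a,b_1,\dots,b_r\}$ of $\F_m$ and put $b=b_1$. We write $e$ for the identity, $\abs\gamma$ for the word length and $B_n$ for the set of elements of length at most $n$. The \textbf{Schreier graph} of an action has an edge labelled $s$ from $\omega$ to $s\omega$, for each point $\omega$ and each $s\in S$.

The action below is the one from the classical proof that free groups are residually finite. What matters here is its parity.

\begin{lem}\label{lem:balls}
For each $n\geq1$ there is an action $(\gamma,w)\mapsto\gamma*w$ of $\F_m$ on $B_n$ such that
\begin{enumerate}[(1)]
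\item $s*w=sw$ whenever $s\in S$ and $w,sw\in B_n$;
\item every cycle of every $s\in S$ has odd length;
\item $a$ fixes the point $o_n:=b^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s\in S$. The ball $B_n$ is partitioned into the segments
$$\{s^jw:\abs j\leq n-\abs w\},$$
where $w$ ranges over the reduced words in $B_n$ which do not begin with $s^{\pm1}$. Such a segment has $2(n-\abs w)+1$ elements. Let $s$ act on it by increasing $j$ by one, the last element being sent to the first. This gives (1) and (2). The $a$-segment of $b^n$ is a single point, which gives (3).
\end{proof}

By (1), the Schreier graph of this action contains the ball of radius $n$ of the Cayley tree. In particular it is connected.

\section{Topological generators}\label{sec:topgen}

\subsection{An involution of the circle}

Let $Y=\R/\Z$ and $T$ be as in Theorem \ref{thm:dye}, with $0<\alpha<1/2$. If $A\subseteq Y$ is contained in a half-open arc of length $\alpha$, then it is disjoint from $TA$. We let $\tau_A$ be the involution equal to $T$ on $A$, to $T\inv$ on $TA$, and to the identity elsewhere. Then
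$$T^k\tau_AT^{-k}=\tau_{A+k\alpha}\qquad\text{and}\qquad d_u(\tau_A,\tau_B)\leq2\mu(A\bigtriangleup B),$$
so that $\tau_{A+u}$ depends continuously on $u\in\R/\Z$. Moreover $\tau_A\tau_B=\tau_{A\bigtriangleup B}$ when $A$ and $B$ lie in a common half-open arc of length $\alpha$.

Put $I=[0,\alpha)$ and $\tau=\tau_I$. Note that $[\RR_\tau]=\{\tau_A:A\subseteq I\}$. The following computation is due to Marks \cite[Sec. 2]{Mar16}.

\begin{lem}\label{lem:circle}
If a closed subgroup $G\leq[\RR]$ contains $\tau_I\tau_{I+u}$ for every $u\in\R/\Z$, then it contains $[\RR_\tau]$.
\end{lem}

\begin{proof}
Fix $0<t\leq\alpha/2$ and let $J=[0,t)$. The arcs $I$ and $I+t$ are obtained from $[t,\alpha)$ by adding $J$ and $J+\alpha$ respectively. Hence for every $u$,
$$\tau_{J+u}\,\tau_{J+u+\alpha}=\tau_{I+u}\,\tau_{I+u+t}=(\tau_I\tau_{I+u})\inv(\tau_I\tau_{I+u+t})\in G.$$
Multiplying these elements for $u=0,\alpha,\dots,(k-1)\alpha$ gives $\tau_J\tau_{J+k\alpha}\in G$. Letting $k\alpha$ tend to $t$ in the circle, we get $\tau_{[0,2t)}=\tau_J\tau_{J+t}\in G$.

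So the family of sets $A\subseteq I$ with $\tau_A\in G$ contains all initial arcs of $I$. It is stable under symmetric differences and under limits in measure, so it contains every subset of $I$.
\end{proof}

\subsection{A density criterion}

The next lemma does not involve the circle. It plays the role of the conjugation arguments in \cite[Sec. 2]{LM14} and \cite[Sec. 3]{CGLM23}.

\begin{lem}\label{lem:criterion}
Let $\Gamma=\langle g_1,\dots,g_m\rangle\leq[\RR]$ generate the ergodic relation $\RR$, and let $\tau\in[\RR]$ satisfy $[\RR_\tau]\leq\overline\Gamma$. Suppose that there is a non-null set $I$ on which each $g_i$ coincides with $\tau$ or with the identity. Then $\Gamma$ is dense in $[\RR]$.
\end{lem}

\begin{proof}
Let $\cS$ be the relation generated by the conjugates $\gamma\tau\gamma\inv$, for $\gamma\in\Gamma$. The group $\overline\Gamma$ contains each $[\RR_{\gamma\tau\gamma\inv}]=\gamma[\RR_\tau]\gamma\inv$, so it contains $[\cS]$ by Theorem \ref{thm:KT}. It remains to see that $\cS=\RR$.

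Let $Z$ be the $\cS$-saturation of $I$. Given $x\in Z$, pick $y\in I$ with $x\mathrel{\cS}y$. Since $\Gamma$ permutes the $\cS$-classes and $g_iy\in\{y,\tau y\}$, we have
$$g_ix\mathrel{\cS}g_iy\mathrel{\cS}y\mathrel{\cS}x.$$
Thus $g_iZ\subseteq Z$, and equality holds because $g_i$ preserves $\mu$. By ergodicity $Z=X$. So $\cS$ contains the graph of every $g_i$, and $\cS=\RR$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The generators}\label{sec:construction}

Since $1\leq\Cost(\RR)<m$, we have $r=m-1\geq1$, and there is $\epsilon\in(0,1/4)$ such that
$$r(1-4\epsilon)>\Cost(\RR)-1.$$
Choose a set $Y$ of measure $1-\epsilon$ and an irrational $\alpha\in(0,\epsilon)$. Let $T$, $I$ and $\tau$ be as in Section \ref{sec:topgen}. As $\mu(\supp\tau)<2\epsilon$, we can write
$$Y=\supp\tau\sqcup D\sqcup L\qquad\text{with }\mu(D)=1-4\epsilon\text{ and }\mu(L)>\epsilon.$$
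Lemma \ref{lem:cycles} provides $C_1,\dots,C_r$ supported in $D$.

We now fill $X\setminus Y$ with copies of the balls $B_n$, placing their leaves $o_n$ in $L$. Choose pairwise disjoint sets $X_{n,w}$, for $n\geq1$ and $w\in B_n$, with
$$\mu(X_{n,w})=\frac{2^{-n}\epsilon}{\abs{B_n}-1},$$
such that the sets $X_{n,o_n}$ lie in $L$ and the others partition $X\setminus Y$. This is possible because the former have total measure at most $\epsilon$ and the latter have total measure exactly $\epsilon$. By Proposition \ref{prop:match}, there are bijections $x\mapsto x_w$ from $X_{n,o_n}$ to $X_{n,w}$ which belong to $[[\RR]]$, with $x_{o_n}=x$. Define $\rho:\F_m\to[\RR]$ by
$$\rho(\gamma)x_w=x_{\gamma*w}\qquad(x\in X_{n,o_n},\ w\in B_n),$$
all other points being fixed. Each $\rho(b_i)$ is supported in $L\cup(X\setminus Y)$. Since $a$ fixes $o_n$, the map $\rho(a)$ is supported in $X\setminus Y$.

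Finally, define $\pi:\F_m\to[\RR]$ by
$$\pi(a)=T\rho(a),\qquad\pi(b_1)=\tau\,C_1\,\rho(b_1),\qquad\pi(b_i)=C_i\,\rho(b_i)\quad(2\leq i\leq r),$$
and let $\Gamma=\pi(\F_m)$. In each of these products the factors have disjoint supports. Consequently, for $x\in X_{n,o_n}$, $w\in B_n$ and $s\in S$,
\begin{equation}\label{eq:copy}
\pi(s)x_w=x_{s*w}\qquad\text{unless $s=a$ and $w=o_n$.}
\end{equation}
In other words, the set $F_x:=\{x_w:w\in B_n\}$ carries a copy of the Schreier graph of $B_n$ in which only the $a$-loop at $o_n$ is missing.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{claim}\label{cl:orbits}
The $\Gamma$-orbits are the $\RR$-classes.
\end{claim}

\begin{proof}
We have $\pi(a)=T$ on $Y$ and $\pi(b_i)=C_i$ on $D$, so the orbit relation of $\Gamma$ contains $\RR_{\restriction Y}$. Removing a loop does not disconnect a graph, so by \eqref{eq:copy} each $x_w$ lies in the orbit of $x\in Y$. Every point of $X\setminus Y$ has this form, and the claim follows.
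\end{proof}

\begin{claim}\label{cl:dense}
The group $\Gamma$ is dense in $[\RR]$.
\end{claim}

\begin{proof}
Write $\pi(b)=\tau W$ with $W=C_1\rho(b)$. All orbits of $W$ have finite odd cardinality. Let $N_j=1\cdot3\cdots(2j+1)$. Then $W^{N_j}$ fixes every point whose $W$-orbit has at most $2j+1$ elements, so
$$\pi(b)^{N_j}=\tau W^{N_j}\longrightarrow\tau.$$
Hence $\tau\in\overline\Gamma$. Since $\pi(a)=T$ on $Y$, the group $\overline\Gamma$ also contains $\pi(a)^k\tau\pi(a)^{-k}=\tau_{I+k\alpha}$ for all $k$, and thus $\tau_{I+u}$ for all $u$. Lemma \ref{lem:circle} gives $[\RR_\tau]\leq\overline\Gamma$.

On $I$, the generators $\pi(a)$ and $\pi(b)$ coincide with $\tau$, and the others with the identity. We conclude by Claim \ref{cl:orbits} and Lemma \ref{lem:criterion}.
\end{proof}

\begin{claim}\label{cl:balls}
The action on almost every orbit is highly faithful and amenable.
\end{claim}

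\begin{proof}
By Claim \ref{cl:orbits} and ergodicity, almost every orbit meets all the sets $X_{n,o_n}$. Fix such an orbit and, for a given $n$, a point $x$ of it in $X_{n,o_n}$.

The Cayley tree has no loops, so \eqref{eq:copy} and item (1) of Lemma \ref{lem:balls} give $\pi(\gamma)x_e=x_\gamma$ for every $\gamma\in B_n$. These points are distinct. As $n$ is arbitrary, the action is highly faithful.

By \eqref{eq:copy} again, $\abs{\pi(s)F_x\bigtriangleup F_x}\leq2$ for each $s\in S$. Therefore $\abs{\pi(\gamma)F_x\bigtriangleup F_x}\leq2\abs\gamma$ for each $\gamma\in\F_m$. Since $\abs{F_x}=\abs{B_n}\to\infty$, the action is amenable.
\end{proof}

High faithfulness implies that $\pi$ is injective, so Theorem \ref{thm:main} is proved.\qed

\begin{rmq}
The space left outside $Y$ is what makes a single involution usable. If $a$ acted as an irrational rotation of all of $X$ and $b$ as an involution on an arc, then finitely many translates of that arc would cover $X$. Every point would be fixed by one of finitely many elements $a^kb^2a^{-k}$, and the action would not be highly faithful.
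\end{rmq}

\section{Totipotent actions}\label{sec:toti}

Following \cite{CGLM23}, an ergodic action of $\F_m$ with infinite orbits is \textbf{totipotent} if almost every stabilizer has a dense conjugacy class in the space of infinite index subgroups. Explicitly, for each infinite index subgroup $\Lambda$ and each $n$, almost every orbit must contain a point $z$ with $\Stab(z)\cap B_n=\Lambda\cap B_n$. Even cycles can no longer be avoided, but it is enough to control the parity of the cycles which meet $Y$.

\begin{thm}[Carderi, Gaboriau and Le Maître]
Under the hypotheses of Theorem \ref{thm:main}, there is a homomorphism $\pi:\F_m\to[\RR]$ with dense image whose action is totipotent.
\end{thm}

\begin{proof}
There are countably many pairs $(n,\Lambda\cap B_n)$ with $\Lambda$ of infinite index. For each of them, choose a corresponding $\Lambda$ and consider the finite connected graph induced on $P=\{\gamma\Lambda:\gamma\in B_n\}$ by the Schreier graph of $\F_m/\Lambda$. The edges with a given label split $P$ into cycles and paths, an isolated vertex counting as a path. Since $\F_m/\Lambda$ is infinite, there is at least one path. Extend it by a new vertex $v$. The $b$-component of $v$ is now a path. Extend it by one or two more new vertices so that it has an odd number of vertices, and call the last one $o$. Closing all paths of all labels into cycles, we get a finite transitive action on a set $K\supseteq P$. The point $o\notin P$ is fixed by $a$ and lies on an odd $b$-cycle.

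Carry out the construction of Section \ref{sec:construction} with this countable family of pointed actions $(K,o)$ in place of the $(B_n,o_n)$. Equation \eqref{eq:copy} and Claim \ref{cl:orbits} are unchanged. Almost every orbit thus contains a copy of each graph $P$ with all its edges. The point $z$ corresponding to the coset $\Lambda$ satisfies $\Stab(z)\cap B_n=\Lambda\cap B_n$, so the action is totipotent.

For density, we only have to check again the hypothesis of Lemma \ref{lem:circle}. Write $\pi(b)=\tau WV$ with disjoint supports, where $W$ consists of $C_1$ and of the cycles of $\rho(b)$ which meet $L$, and $V$ consists of the remaining cycles of $\rho(b)$. The orbits of $W$ have finite odd cardinality, and $V$ is supported outside $Y$. Given $u\in\R/\Z$, choose multiples $k_j$ of $j!$ such that $k_j\alpha\to u$; this is possible because $j!\,\alpha$ is irrational. Then $W^{N_j}\to\id$, and $\rho(a)^{k_j}\to\id$ because $\rho(a)$ has finite orbits. As $d_u$ is bi-invariant, the distance between
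$$\pi(b)^{N_j}\pi(a)^{k_j}\pi(b)^{-N_j}\pi(a)^{-k_j}\qquad\text{and}\qquad(\tau V^{N_j})\,T^{k_j}\,(\tau V^{N_j})\inv\,T^{-k_j}$$
tends to $0$. Since $V$ commutes with $T$ and $\tau$, the second element is $\tau_I\tau_{I+k_j\alpha}$, which tends to $\tau_I\tau_{I+u}$. So $\tau_I\tau_{I+u}\in\overline\Gamma$, and Lemmas \ref{lem:circle} and \ref{lem:criterion} apply as in Claim \ref{cl:dense}.
\end{proof}

\begin{thebibliography}{CGLM23}

\bibitem[Bow15]{Bow15}
Lewis Bowen.
\newblock Invariant random subgroups of the free group.
\newblock {\em Groups Geom. Dyn.}, 9(3):891--916, 2015.

\bibitem[CGLM23]{CGLM23}
Alessandro Carderi, Damien Gaboriau, and Fran\c{c}ois Le~Ma\^itre.
\newblock On dense totipotent free subgroups in full groups.
\newblock {\em Geom. Topol.}, 27, 2023. arXiv:2009.03080.

\bibitem[Dye59]{Dye59}
Henry~A. Dye.
\newblock On groups of measure preserving transformations. {I}.
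\newblock {\em Amer. J. Math.}, 81:119--159, 1959.

\bibitem[EG16]{EG16}
Amichai Eisenmann and Yair Glasner.
\newblock Generic {IRS} in free groups, after {B}owen.
\newblock {\em Proc. Amer. Math. Soc.}, 144, 2016. arXiv:1406.1261.

\bibitem[Gab00]{Gab00}
Damien Gaboriau.
\newblock Co\^ut des relations d'\'equivalence et des groupes.
\newblock {\em Invent. Math.}, 139(1):41--98, 2000.

\bibitem[KM04]{KM04}
Alexander~S. Kechris and Benjamin~D. Miller.
\newblock {\em Topics in orbit equivalence}, volume 1852 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 2004.

\bibitem[KT10]{KT10}
John Kittrell and Todor Tsankov.
\newblock Topological properties of full groups.
\newblock {\em Ergodic Theory Dynam. Systems}, 30(2):525--545, 2010.

\bibitem[Lev95]{Lev95}
Gilbert Levitt.
\newblock On the cost of generating an equivalence relation.
\newblock {\em Ergodic Theory Dynam. Systems}, 15(6):1173--1181, 1995.

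\bibitem[LM14]{LM14}
Fran\c{c}ois Le~Ma\^itre.
\newblock The number of topological generators for full groups of ergodic equivalence relations.
\newblock {\em Invent. Math.}, 198:261--268, 2014.

\bibitem[LM18]{LM18}
Fran\c{c}ois Le~Ma\^itre.
\newblock Highly faithful actions and dense free subgroups in full groups.
\newblock {\em Groups Geom. Dyn.}, 12, 2018. arXiv:1509.03584.

\bibitem[Mar16]{Mar16}
Andrew~S. Marks.
\newblock Topological generators for full groups of hyperfinite pmp equivalence relations.
\newblock arXiv:1606.08080, 2016.

\bibitem[Mat13]{Mat13}
Hiroki Matui.
\newblock Some remarks on topological full groups of {C}antor minimal systems {II}.
\newblock {\em Ergodic Theory Dynam. Systems}, 33, 2013. arXiv:1111.3134.

\end{thebibliography}

\end{document}
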